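\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Kt}{\tilde K_{symp}}

\title[The exact number of unitriangular factors]{The exact number of unitriangular factors of holomorphic symplectic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for all $n,d\ge1$, how many holomorphic unitriangular factors are needed for null-homotopic holomorphic maps from $d$-dimensional reduced Stein spaces to $\Sp_{2n}(\C)$. The number is $\lceil d/n\rceil+3$, except that it is $d+4$ when $n=1$ and $d\ge4$ is even. Huang, Kutzschebauch and Tran had shown that it is finite.
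\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over a field, every symplectic matrix is a product of four unitriangular ones. When the entries depend holomorphically on a parameter, topology enters and more factors may be needed. This paper finds the exact number.

Let $G=\Sp_{2n}(\C)$ be the group preserving the form $\omega$ with matrix $J=\left[\begin{smallmatrix}0&I_n\\-I_n&0\end{smallmatrix}\right]$. As in \cite{HKT}, the \textbf{elementary matrices} are
\[
M^-(A,Z)=\begin{bmatrix}I&0\\Z&I\end{bmatrix}\begin{bmatrix}A^{-T}&0\\0&A\end{bmatrix},\qquad
M^+(A,Z)=\begin{bmatrix}I&Z\\0&I\end{bmatrix}\begin{bmatrix}A^{-1}&0\\0&A^T\end{bmatrix},
\]
with $A$ upper unitriangular and $Z$ symmetric. They become the unitriangular symplectic matrices when the order of the last $n$ basis vectors is reversed.

Gromov's factorization problem \cite{Gro} was solved for $\mathrm{SL}_n$ by Ivarsson and Kutzschebauch \cite{IKa}. For the symplectic group, with factors $M^\pm(I,Z)$, it was solved in \cite{IKL,Scho}. Huang, Kutzschebauch and Tran then proved the following.

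\begin{theo}[\cite{HKT}]\label{old}
There is a number $K=K(n,d)$ such that every null-homotopic holomorphic map $f\colon X\to G$ on a reduced Stein space of dimension $d$ can be written as
\[
f=M^-(A_1,Z_1)M^+(A_2,Z_2)\cdots M^\pm(A_K,Z_K)
\]
with $A_j$ and $Z_j$ holomorphic on $X$.
\end{theo}

Let $\Kt(n,d)$ be the least such $K$. It is known that $\Kt(1,1)=4$ and $\Kt(1,2)=5$ \cite{IKb}, and that $\Kt(n,1)=4$ and $\Kt(n,2)\le5$ for all $n$ \cite{HKS}. For $d\ge3$ we know of no explicit upper bound in the literature. Lower bounds coming from work of Phillips and of Brudnyi and Sasane are discussed in the survey \cite{HK}. Our main theorem is the optimal form of Theorem \ref{old}.

\begin{theo}\label{main}
For all $n\ge1$ and $d\ge1$,
\[
\Kt(n,d)=\begin{cases}d+4&\text{if $n=1$ and $d\ge4$ is even,}\\ \lceil d/n\rceil+3&\text{otherwise.}\end{cases}
\]
In particular, four factors always suffice if and only if $d\le n$.
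\end{theo}

Almost as many factors are needed in Gromov's original setting.

\begin{prop}\label{affine}
Some polynomial map $\C^d\to G$ needs at least $\lceil(d-1)/n\rceil+3$ factors.
\end{prop}

So for $n\ge2$ and $d\not\equiv1\pmod n$ the value in Theorem \ref{main} is attained on $\C^d$. In the other cases our extremal examples are reducible spaces, and we do not determine the optimal number for manifolds. For the smaller class of factors $M^\pm(I,Z)$, the optimal number lies between $\Kt(n,d)$ and $7\Kt(n,d)$ by \cite[Theorem 1.3]{HKT}. These bounds are now explicit, but we do not find that number exactly.

\subsection{Strategy of the proof}
As in \cite{IKa,HKT}, we lift $f$ along a product map $\Phi$ by an Oka principle. Those proofs treat one row at a time and start from a known continuous factorization. Both steps cost factors, so we treat the whole matrix at once and construct the continuous lift directly.

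We regard a factorization as a chain of flags. The fibres of $\Phi$ then have simple Zariski charts, which give the Oka property (Section \ref{secoka}). Moving the tail of a chain gives vector fields on a compactification, and they trivialize $\Phi$ outside a small set. By the Lefschetz theorem, the fibres for $K$ factors therefore approximate the homotopy fibre up to dimension $n(K-3)$ (Section \ref{secconn}). Obstruction theory, used in \cite{IKb} for $n=1$ and $d\le2$, then gives the lift. The lower bound comes from Stiefel--Whitney classes of the Maslov index (Section \ref{seclow}).

\section{The Oka principle and continuous lifts}

We say that a holomorphic submersion $p\colon Z\to S$ has the \emph{Oka property} if it has the parametric Oka property with approximation and interpolation of \cite{Kus}. It need not be a fibration. We use only one consequence: a holomorphic map from a reduced Stein space to $S$ that has a continuous lift to $Z$ also has a holomorphic lift.

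\begin{theo}\label{oka}
A holomorphic submersion $p\colon Z\to S$ of complex manifolds has the Oka property in each of the following cases.
\begin{enumerate}
\item[(a)] Finitely many complete holomorphic vector fields tangent to the fibres span $\ker dp$ at every point.
\item[(b)] Every point of $Z$ has a Zariski open neighbourhood on which $p$ has the Oka property.
\item[(c)] There is a finite filtration of $S$ by closed subvarieties, with smooth strata, such that $p$ has the Oka property over each stratum.
\end{enumerate}
\end{theo}

Part (a) is due to Gromov \cite{Gro,For}. Part (b) is Kusakabe's localization principle for Oka maps \cite{Kus}, and (c) follows from \cite[Theorems 1.3 and 3.2]{Kus}.

We turn to continuous lifts. The total space of a smooth submersion $p\colon Z\to S$ is a fibrewise neighbourhood retract of some $S\times\mathbb R^k$. Hence Tietze's theorem gives:
\begin{itemize}
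\item[$(*)$] if a map from a metric space to $S$ has a lift to $Z$ on a closed subset, then this lift extends to a neighbourhood.
\end{itemize}
Let $\hat Z\to S$ be the mapping path fibration of $p$. Its fibre $\hat Z_b$ is the homotopy fibre, and it contains $Z_b=p^{-1}(b)$. A map is \emph{$m$-connected} if its homotopy fibres are $(m-1)$-connected. We call $p$ \textbf{$m$-good at $b$} if $Z_b\to\hat Z_b$ is $m$-connected.

\begin{lemm}\label{lift}
Let $p\colon Z\to S$ be an algebraic submersion of smooth varieties that is $m$-good outside a closed subvariety $S'$, where $m\ge2$. Let $X$ be a reduced Stein space with $\dim X\le m$, and let $f\colon X\to S$ be holomorphic. Suppose that $f$ has a continuous lift $s\colon X\to\hat Z$ whose restriction to $f^{-1}(S')$ is homotopic through lifts to a map into $Z$. Then $f$ has a continuous lift to $Z$.
\end{lemm}

\begin{proof}
The map $p$ is topologically locally trivial over the strata of a finite algebraic stratification of $S$ \cite[Corollaire 5.1]{Ver}. So there are closed subvarieties $f^{-1}(S')=X_0\subset\dots\subset X_k=X$ such that each $M_i=X_i\setminus X_{i-1}$ is smooth and $f^*Z$ is a fibre bundle over it. Triangulate $X$ compatibly. Homotopies of lifts to $\hat Z$ extend from subcomplexes, so we may assume inductively that $s(X_{i-1})\subset Z$.

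By $(*)$, $s|_{X_{i-1}}$ extends to a lift into $Z$ on a closed mapping cylinder neighbourhood $N$ of $X_{i-1}$ in $X_i$. This extension is homotopic to $s|_N$ through lifts, since $N$ deformation retracts to $X_{i-1}$. So we may assume $s(N)\subset Z$.

The paths in $\hat Z_{f(x)}$ from $s(x)$ to $Z_{f(x)}$ form a fibration over $M_i$ with $(m-1)$-connected fibres. Constant paths give a section over $N\cap M_i$. The obstructions to extending it lie in the groups
\[
H^{q+1}(M_i,N\cap M_i;\mathcal L_q)=H^{q+1}(X_i,j_!\mathcal L_q),\qquad q\ge m,
\]
where $\mathcal L_q$ is a local system on $M_i$ and $j_!$ is extension by zero. A weakly constructible sheaf on a Stein space has no cohomology above the dimension of the space (Artin vanishing, see \cite[Theorem 3.64]{MS}). So these groups vanish, and we can deform $s$ until $s(X_i)\subset Z$.
\end{proof}

\section{Proof of main theorem}\label{secmain}

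Let $U$ be the group of all $M^-(A,Z)$, let $T$ be the diagonal torus, and let $B=TU$. The matrices $M^+(A,Z)$ form the group $JUJ^{-1}$. We have $J^2=-I$, and $JtJ^{-1}=t^{-1}$ for $t\in T$. Put $r=K-1$ and
\[
E=U^r,\qquad g_j=u_1Ju_2J\cdots u_jJ,\qquad \Phi\colon E\to G/U,\quad\Phi(u_1,\dots,u_r)=g_rU .
\]
The alternating products of $K$ elementary matrices are exactly the products $g_ru_KJ^{-r}$ with $u_K\in U$. Multiplication by $J^r$ preserves null-homotopy. Hence $K$ factors suffice for all null-homotopic holomorphic maps $f\colon X\to G$ if and only if, for all such $f$, the map $\bar f=fU\colon X\to G/U$ has a holomorphic lift along $\Phi$.

For $r\ge3$ put
\[
m=n(r-2)=n(K-3),
\]
and let $E^\circ\subset E$ be the open set where $\Phi$ is a submersion. The next three propositions are proved in Sections \ref{secoka}, \ref{secconn} and \ref{seclow}.

\begin{prop}\label{propoka}
For $r\ge3$, the map $\Phi\colon E^\circ\to G/U$ has the Oka property.
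\end{prop}

\begin{prop}\label{propconn}
\textup{(a)} If $n\ge2$ and $r\ge3$, then $E^\circ$ is nonempty and $\Phi|_{E^\circ}$ is $m$-good everywhere.

\textup{(b)} If $n=1$ and $r\ge5$ is odd, then $\dim(E\setminus E^\circ)\le1$. The map $\Phi|_{E^\circ}$ is $(m-1)$-good on the closed affine line $S'=UJ^rU/U$, and $m$-good elsewhere.
\end{prop}

\begin{prop}\label{proplow}
If $d\ge3$, then $\Kt(n,d)\ge\lceil d/n\rceil+3$. If $d\ge4$ is even, then $\Kt(1,d)\ge d+4$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
For $r=2$, the condition $g_2\in B$ forces $u_2=I$ and $g_2U=-U$. So $\Phi$ is not onto, and $\Kt(n,d)\ge4$. The cases $n=1$, $d\le2$ are in \cite{IKb}. With Proposition \ref{proplow}, this gives all the lower bounds.

Let $n\ge2$ and $r=\lceil d/n\rceil+2$, so that $m\ge\max(d,2)$. As $\bar f$ is null-homotopic, it has a lift $s$ to $\hat E^\circ$. Lemma \ref{lift} with $S'=\emptyset$ gives a continuous lift to $E^\circ$, and Proposition \ref{propoka} gives a holomorphic one.

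Let $n=1$ and $d\ge3$. Let $m$ be the least odd number with $m\ge d$, and let $r=m+2$. The same argument applies once we check the hypothesis of Lemma \ref{lift} on $X_0=\bar f^{-1}(S')$. The map $\Phi$ is $U$-equivariant, and $U$ is simply transitive on $S'$. So $s|_{X_0}$ amounts to a map $X_0\to\hat E^\circ_a$ for one point $a\in S'$.

The complement of $E^\circ$ in $E=\C^{m+2}$ has codimension at least $m+1$, so $E^\circ$ is $2m$-connected. Since $G/U\simeq S^3$, the natural map $\Omega S^3\to\hat E_a^\circ$ from the loop space is $2m$-connected. Now $X_0$ has the homotopy type of a complex of dimension at most $m$ \cite{Ham}, and $\Omega S^3$ has that of a complex with only even cells. Thus our map factors up to homotopy through the $(m-1)$-skeleton of $\Omega S^3$. It therefore factors through $E_a^\circ$, because $\Phi|_{E^\circ}$ is $(m-1)$-good at $a$. Hence $m+3$ factors suffice.
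\end{proof}

\section{The Oka property of $\Phi$}\label{secoka}

In this section and the next, $r\ge3$. Let $\B=G/B$ be the flag variety, of dimension $n^2$. For $w$ in the Weyl group fix a representative $\dot w$. Let $C_w=U\dot wB/B$ be the Schubert cell, of dimension $\ell(w)$, and let $U_w=U\cap\dot wU\dot w^{-1}$. A pair of flags is \emph{in position $w$} if it lies in the $G$-orbit of $(B,\dot wB)$. It is \emph{opposite} if $w$ is the longest element $w_0=-1$, which is represented by $J$.

The group $U$ is simply transitive on the flags opposite to $B$. Setting $x_j=g_jB$ therefore identifies $E$ with the variety of chains
\[
x_0=B,\ x_1,\ \dots,\ x_r\qquad\text{with $x_{j-1}$ opposite to $x_j$.}
\]
This is an open subset of $\B^r$, so $\pi\colon E\to\B$, $\pi(x)=x_r$, is a submersion. Put
\[
Y_w=\{x\in E: x_1=JB,\ x_r\in C_w\}.
\]
In the coordinates $(x_2,\dots,x_r)$, this is a dense open subset of $\B^{r-2}\times C_w$.

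Identify the part of $G/U$ over $C_w$ with $C_w\times T$ by $u\dot wtU\mapsto(u\dot wB,t)$. The second coordinate is invariant under left multiplication by $U$. Let $h\colon Y_w\to T$ be the second component of $\Phi$. Choose a regular map $\sigma\colon C_w\to U$ with $\sigma(c)\dot wB=c$. Then $(c,v,y)\mapsto\sigma(c)v\sigma(y_r)^{-1}y$ is an isomorphism
\begin{equation}\label{product}
C_w\times U_w\times Y_w\cong\pi^{-1}(C_w),\qquad\text{under which}\quad\Phi(c,v,y)=(c,h(y)).
\end{equation}
Since $\pi$ is a submersion, $E^\circ\cap\pi^{-1}(C_w)$ corresponds to $C_w\times U_w\times Y_w^\circ$, where $Y_w^\circ$ is the set on which $h$ is a submersion.

The next lemma is a direct form of the local acyclicity of braid varieties. The reduction to a repeated letter in its proof comes from that theory \cite{CGG,GLSS}. Put $Q=\{(p,q)\in\C^2:pq\ne1\}$.

\begin{lemm}\label{charts}
Every point of $Y_w$ has a Zariski open neighbourhood isomorphic to some $(\C^*)^a\times Q^b$.
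\end{lemm}

\begin{proof}
For a word $\gamma=s_1\cdots s_l$ in the simple reflections, let $\mathcal G_\gamma$ be the variety of galleries $B=y_0,\dots,y_l=JB$ with $(y_{i-1},y_i)$ in position $s_i$. Galleries of a reduced type correspond isomorphically to their pairs of end points. Hence braid moves do not change $\mathcal G_\gamma$. For the same reason, refining $x_1,\dots,x_r,x_0$ to a gallery and translating by $J$ identifies $Y_w$ with some $\mathcal G_\gamma$. We prove the claim for all $\mathcal G_\gamma$ by induction on $l$.

First, $\mathcal G_{s\gamma'}\cong\mathcal G_{\gamma's}$. Indeed, let $e_s\colon\C\to U$ be the simple root subgroup and put $b_s(z)=e_s(z)\dot s$. Write $y_1=b_s(z)B$ and translate $y_1,\dots,y_l$ by $b_s(z)^{-1}$. This gives a gallery of type $\gamma'$ from $B$ to $b_s(z)^{-1}JB$. Since $w_0=-1$, the last flag is $Jb_s(cz)B$ for a constant $c\neq0$. As $z$ varies, it runs once through the flags in position $s$ to $JB$. Appending $JB$ gives the isomorphism.

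If $\gamma$ is reduced, then $\mathcal G_\gamma$ is empty or a point. Otherwise braid moves produce two equal adjacent letters, and after rotation we may assume $\gamma=ss\gamma'$. Then $y_0,y_1,y_2$ lie on a projective line. Its finite points are the flags $e_{-s}(q)B$, where $e_{-s}$ is the opposite root subgroup, which fixes $JB$. In the coordinate $q$ we have $y_0=0$. Two open sets cover $\mathcal G_\gamma$.

On $\{y_2\ne0\}$, forgetting $y_1$ gives a gallery of type $s\gamma'$, and $1/y_1-1/y_2\in\C^*$ is arbitrary. This set is $\C^*\times\mathcal G_{s\gamma'}$.

On $\{y_2\ne\infty\}$, put $p=1/y_1$ and $q=y_2$, and translate $y_2,\dots,y_l$ by $e_{-s}(-q)$. This set is $Q\times\mathcal G_{\gamma'}$. The induction hypothesis applies to both.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propoka}]
Take $y\in Y_w^\circ$ and a chart $O=(\C^*)^a\times Q^b$ around it. The subsets $\{p\ne0\}$ and $\{q\ne0\}$ of $Q$ are tori. After shrinking $O$ and changing $a$ and $b$, we may thus assume that $p_j=q_j=0$ at $y$ for all $j$.

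The regular units on $O$ are constant multiples of Laurent monomials in the torus coordinates and the $1-p_jq_j$. So
\[
h=c\,\lambda(t)\prod_j\mu_j(1-p_jq_j)
\]
with $c\in T$ and homomorphisms $\lambda\colon(\C^*)^a\to T$ and $\mu_j\colon\C^*\to T$. As $h$ is a submersion at $y$, the map $\lambda$ is onto. In particular $O\subset Y_w^\circ$.

Choose invariant vector fields $\theta_j$ on $(\C^*)^a$ with $d\lambda(\theta_j)=d\mu_j(1)$. Consider the invariant fields in $\ker d\lambda$ together with
\[
(1-p_jq_j)\frac{\partial}{\partial p_j}+q_j\theta_j,\qquad(1-p_jq_j)\frac{\partial}{\partial q_j}+p_j\theta_j .
\]
These fields lie in $\ker dh$ and span it everywhere. They are complete. For instance, along the first displayed field $q_j$ is constant, $p_j$ solves a linear equation, and $1-p_jq_j$ is multiplied by an exponential.

Since $U_w$ is an affine space, Theorem \ref{oka}(a) applies to $C_w\times U_w\times O\to C_w\times T$. Parts (b) and (c), together with \eqref{product}, finish the proof.
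\end{proof}

\section{Connectivity of the fibres of $\Phi$}\label{secconn}

\subsection{A Lefschetz criterion}

\begin{lemm}\label{soft}
Let $p\colon Z\to S$ be a smooth submersion and let $m\ge1$. Suppose that $S$ is covered by open sets $V$ with submanifolds $Z'\subset p^{-1}(V)$ such that $Z'\to V$ is a topologically trivial submersion and $Z'_b\to Z_b$ is $m$-connected for all $b\in V$. Then $p$ is $m$-good everywhere.
\end{lemm}

\begin{proof}
Let $\Pi$ be the space of paths that lie in a fibre over $V$ and end in $Z'$. Evaluation at the starting point, $\Pi\to p^{-1}(V)$, has $(m-1)$-connected fibres. It is a Serre microfibration, by $(*)$ applied first to $Z'$ and then to $Z$. Such a map is $m$-connected \cite[Proposition 2.6]{GRW}. The same holds after pulling back along any map $c\to V$ from a compact convex cell. Denote these pullbacks by the subscript $c$. As $\Pi_c$ deformation retracts to $Z'_c$, the inclusion $Z'_c\to Z_c$ is $m$-connected. For a face $c'$ of $c$, the inclusion $Z'_{c'}\to Z'_c$ is a homotopy equivalence. Hence $Z_{c'}\to Z_c$ is $m$-connected.

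A map $(D^k,S^{k-1})\to(\hat Z_b,Z_b)$ with $k\le m$ consists of a map $e\colon D^k\to Z$ and a homotopy $H$ from $p\circ e$ to $b$, constant on $S^{k-1}$. The map $e$ gives a section of $H^*Z$ over $D^k\times\{0\}\cup S^{k-1}\times[0,1]$. Cut $D^k\times[0,1]$ into prisms $c=\sigma\times[t_i,t_{i+1}]$, each mapped by $H$ into some $V$. We extend the section to a map
\[
(\rho,\tilde H)\colon D^k\times[0,1]\to H^*Z\subset(D^k\times[0,1])\times Z
\]
that sends every cell $c$ into $Z_c$. This is done by induction on $i$ and on $\dim\sigma$. Each step is possible because $\dim\sigma\le m$ and $Z_{c'}\to Z_c$ is $m$-connected for the top face $c'$.

Pair $\tilde H(x,t)$ with the image under $H$ of the vertical segment from $\rho(x,t)$ to $D^k\times\{1\}$. As $t$ goes from $0$ to $1$, this deforms the given map into $Z_b$ and fixes the boundary.
\end{proof}

Slicing away singularities at infinity is a classical method; see \cite{LT} for polynomial functions. We need the following version, in which $\dim\emptyset=-1$.

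\begin{lemm}\label{lef}
Let $P$ be a projective manifold and $S$ a smooth connected variety. Let $Z\subset P\times S$ be a smooth locally closed subvariety such that $p\colon Z\to S$ is a submersion with fibres of pure dimension $D$. Let $\Sigma\subset\bar Z$ be a closed subvariety, and let $m\ge1$. Assume:
\begin{enumerate}
\item[(i)] near each point of $\bar Z\setminus\Sigma$ there are holomorphic vector fields on $P\times S$ whose local flows preserve $Z$ and whose projections span the tangent space of $S$;
\item[(ii)] $\dim\Sigma_b<D-m$ for all $b\in S$.
\end{enumerate}
Then $p$ is $m$-good everywhere.
\end{lemm}

\begin{proof}
Take the canonical Whitney stratification of the pair $(\bar Z,\bar Z\setminus Z)$, see \cite{Tei}. It is algebraic and is defined by local analytic conditions, so the flows in (i) preserve it. Hence the projection to $S$ is a submersion on every stratum at all points outside $\Sigma$.

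Embed $P$ in a projective space, and let $\mathbb G$ be the Grassmannian of linear subspaces of codimension $D-m$. The incidence variety $\{(x,b,\Lambda)\in\bar Z\times\mathbb G:x\in\Lambda\}$ is a bundle over $\bar Z$ with smooth fibres, so it inherits a Whitney stratification. It is proper over $S\times\mathbb G$.

Fix $b\in S$. By (ii) and Bertini's theorem, a generic $\Lambda_0$ misses $\Sigma_b$ and is transverse to the fibres over $b$ of all strata. Thus the incidence variety is a stratified submersion over $(b,\Lambda_0)$, and hence over a product of balls $V\times V'$ around this point. By Thom's isotopy lemma it is trivial there, compatibly with the strata.

In particular, $Z'=Z\cap(\Lambda_0\times V)\to V$ is a topologically trivial submersion. For $b'\in V$, the trivialization makes all the inclusions $Z_{b'}\cap\Lambda\to Z_{b'}$ with $\Lambda\in V'$ homotopic. For generic $\Lambda$ this inclusion is $m$-connected, by the Lefschetz theorem for smooth quasi-projective varieties \cite[Part II, \S1.2]{GM}. So Lemma \ref{soft} applies.
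\end{proof}

\subsection{Moving the last flag}
For a flag $x=gB$ put $\fb_x=\Ad_g\fb$ and $\fu_x=\Ad_g\fu$. These are orthogonal complements of each other for the Killing form. Write $\eta_\ft$ for the $\ft$-component of $\eta\in\mathfrak g$. For $\eta\in\fb_x$ put $[\eta]_x=(\Ad_g^{-1}\eta)_\ft$, which does not depend on the choice of $g$.

For $x\in E$ and $\eta\in\fb_{x_j}$, \emph{bending at $j$ by $\eta$} is the curve
\[
x(t)=(x_0,\dots,x_j,e^{t\eta}x_{j+1},\dots,e^{t\eta}x_r)
\]
in $E$. It satisfies
\begin{equation}\label{bend}
\Phi(x(t))=e^{t\eta}\,\Phi(x)\exp\big((-1)^{r-j+1}t[\eta]_{x_j}\big).
\end{equation}
To see this, write $e^{t\eta}g_j=g_ju\tau$ with $u\in U$ and $\tau=\exp(t[\eta]_{x_j})$. Move $\tau$ to the right, using $\tau U=U\tau$ and $\tau J=J\tau^{-1}$. For $i>j$ this gives $e^{t\eta}g_i=g_i'\tau^{(-1)^{i-j}}$, where the $g_i'$ are the partial products belonging to $x(t)$.

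A local holomorphic section $\eta$ of the bundle with fibre $\fb_{x_j}$ defines in this way a vector field on an open subset of $\B^r$. Each pair $(x_{i-1},x_i)$ is moved by a single element of $\mathfrak g$, so the flow preserves its position.

A maximal proper Levi subgroup $M$ of $G$ is isomorphic to $\mathrm{GL}_i\times\Sp_{2n-2i}$ for some $1\le i\le n$. Its flag variety has dimension
\begin{equation}\label{levi}
\nu_M=\tfrac12i(i-1)+(n-i)^2\le(n-1)^2,
\end{equation}
and $\nu_M>0$ if $n\ge2$.

\begin{lemm}\label{stepone}
If $n\ge2$ or $r$ is odd, then $E^\circ\ne\emptyset$ and $\pi\colon E^\circ\to\B$ is $m$-good everywhere, where $m=n(r-2)$.
\end{lemm}

\begin{proof}
We apply Lemma \ref{lef} with $P=\B^{r-1}$ and $D=(r-1)n^2$. Let first $n\ge2$, and put
\[
\Sigma=\{x\in\B^r:\fb_{x_0}\cap\dots\cap\fb_{x_r}\ne0\}.
\]
Outside $\Sigma$ we have $\sum_j\fu_{x_j}=\mathfrak g$. By \eqref{bend} this gives $E\setminus\Sigma\subset E^\circ$, and the bending fields give (i).

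For $x\in\Sigma$, the intersection contains a nonzero element that is nilpotent or semisimple. In the second case it contains the centre of the centralizer of that element, hence the centre of a maximal proper Levi subalgebra. So it contains an element $\xi\neq0$ of one of finitely many nilpotent or semisimple orbits $O$. If $\dim O=2k$, then
\[
\dim(O\cap\fb)=k,\qquad\dim\{y\in\B:\xi\in\fb_y\}=n^2-k,
\]
see \cite[\S3.3]{CG}. Choose first $\xi\in O\cap\fb$ and then $x_1,\dots,x_{r-1}$. This shows that the part of $\Sigma_b$ belonging to $O$ has dimension at most
\[
k+(r-1)(n^2-k)=D-(r-2)k .
\]
For the semisimple orbits, \eqref{levi} gives $k=n^2-\nu_M\ge2n-1>n$. For the nilpotent ones $k\ge n$, as the minimal orbit has dimension $2n$. In that case the bound improves by one, because $O$ is stable under scaling. This proves (ii).

For $n=1$ and $r$ odd, let $\Sigma$ instead consist of those $x$ with $x_j=x_0$ for even $j$ and $x_j=x_r$ for odd $j$. A point of $E\setminus\Sigma$ involves three distinct flags, so it lies in $E^\circ$. At any point outside $\Sigma$ some $x_j$ differs from $x_r$, and bending at $j$ moves $x_r$. Finally $\dim\Sigma_b=0<1=D-m$.
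\end{proof}

\subsection{Moving in the torus}
We now work on $\B^{r-1}$ with coordinates $x_2,\dots,x_r$, keeping $x_0=B$ and $x_1=JB$ fixed. Let $2\le j\le r$ and let $\eta$ be a local section of $\fb_{x_j}$. Write $\eta=\eta'+\eta''$ with $\eta'\in\fb_{x_1}$ and $\eta''\in\fu$. Let $V_{j,\eta}$ be the vector field that moves $x_2,\dots,x_j$ by $-\eta'$ and $x_{j+1},\dots,x_r$ by $\eta''$.

Here $-\eta'$ fixes $x_1$, $\eta''$ fixes $x_0$, and the two have the same effect on $x_j$. So the flow preserves the position of every cyclically consecutive pair, and hence preserves $Y_w$. On $Y_w$ the field is the sum of bending at $j$ by $\eta$ and bending at $1$ by $-\eta'$. As $[\eta']_{x_1}=-\eta_\ft$, formula \eqref{bend} gives
\begin{equation}\label{dh}
h^{-1}dh(V_{j,\eta})=(-1)^r\big(\eta_\ft-(-1)^j[\eta]_{x_j}\big).
\end{equation}
The right side is holomorphic also outside $Y_w$. Taking it as the $T$-component, we get local vector fields on $\B^{r-1}\times T$ whose flows preserve the graph of $h$.

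Suppose that at some point the vectors \eqref{dh} are all orthogonal to some $\xi\in\ft\setminus\{0\}$. For $x_j=gB$ this says that $\Ad_g^{-1}\xi\in(-1)^j\xi+\fu$. Being semisimple, $\Ad_g^{-1}\xi$ is then $U$-conjugate to $(-1)^j\xi$. Choose a maximal proper Levi subgroup $M$ containing the centralizer of $\xi$. It follows that, for all $j$,
\[
x_j\in\B_M^j:=MJ^jB/B .
\]
Each $\B_M^j$ is a flag variety of $M$. Put
\[
R_{M,v}=\B_M^2\times\dots\times\B_M^{r-1}\times(\B_M^r\cap C_v),\qquad R=\bigcup_{M\supset T}\ \bigcup_{v\le w}R_{M,v}.
\]
The union is finite and closed. We have shown that the vectors \eqref{dh} span $\ft$ on $\bar Y_w\setminus R$. In particular $Y_w\setminus R\subset Y_w^\circ$. So the graph $\Gamma$ of $h|_{Y_w^\circ}$ satisfies Lemma \ref{lef}(i) with
\[
\Sigma=\bar\Gamma\cap(R\times T),\qquad D=(r-2)n^2+\ell(w)-n .
\]

\begin{lemm}\label{steptwo}
If $n\ge2$, then $h\colon Y_w^\circ\to T$ is $m$-good everywhere.
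\end{lemm}

\begin{proof}
Let $\epsilon=1$ for odd $r$ and $\epsilon=0$ for even $r$. By the Bruhat decomposition of $M$, the set $\B_M^r\cap C_v$ is empty or a single orbit of $U\cap M$. In the latter case it is irreducible, of dimension at most $\ell(v)-\epsilon$. Indeed, if its dimension is $\ell(v)$, then $\B_M^r$ contains $\bar C_v$ and hence the flag $B$. This is impossible for odd $r$, since $-1$ is not in the Weyl group of $M$. So every nonempty $R_{M,v}$ is irreducible, and
\[
\dim R_{M,v}\le\delta-(\ell(w)-\ell(v)),\qquad\delta:=(r-2)(n-1)^2+\ell(w)-\epsilon .
\]

Suppose that $R_{M,w}\ne\emptyset$. We claim that it meets $Y_w$ and that $h$ is not constant on the intersection. Every point of $\B_M^j$ is opposite to all points of a dense open subset of $\B_M^{j\pm1}$. So a generic point of $R_{M,w}$ lies in $Y_w$. Its flag $x_2$ is not fixed by $T$, because $\nu_M>0$. Hence $\ft$ is not contained in $\fm\cap\fb_{x_2}$, which is the orthogonal complement of $\fm\cap\fu_{x_2}$ in $\fm$. Choose $\eta\in\fm\cap\fu_{x_2}$ with $\eta_\ft\ne0$. Then $\eta',\eta''\in\fm$, so $V_{2,\eta}$ is tangent to $R_{M,w}$. By \eqref{dh} it changes $h$, which proves the claim.

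Since $\Sigma_t\cap Y_w\subset h^{-1}(t)$, the claim shows that $\Sigma_t$ meets $R_{M,w}$ in a proper closed subset. The sets $R_{M,v}$ with $v<w$ have dimension less than $\delta$. Therefore $\dim\Sigma_t\le\delta-1$, and
\[
D-\dim\Sigma_t\ge(r-2)(2n-1)-n+\epsilon+1=m+(n-1)(r-3)+\epsilon>m .
\]
So Lemma \ref{lef} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propconn}]
Let $a=(b,t)\in C_w\times T\subset G/U$, and let $T_b$ be the fibre of the bundle $G/U\to\B$ over $b$. The homotopy fibre of $\pi|_{E^\circ}$ over $b$ is equivalent to the homotopy pullback $H$ of $E^\circ\to G/U\leftarrow T_b$. By Lemma \ref{stepone} and \eqref{product}, the map $U_w\times Y_w^\circ\to H$ is $m$-connected. It is a map over $T_b$, so the induced map of homotopy fibres over $a$ is $m$-connected too. The target of that map is the homotopy fibre of $\Phi|_{E^\circ}$. Consequently, for $k\le m$, the map $\Phi|_{E^\circ}$ is $k$-good at $a$ whenever $h|_{Y_w^\circ}$ is $k$-good at $t$. With Lemma \ref{steptwo}, this proves (a).

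In (b) we have $M=T$. For $w=1$ the set $R$ is empty. As in the proof of Lemma \ref{lef}, $\bar\Gamma\to T$ is then a proper stratified submersion, so $h$ is a fibre bundle.

For $w=w_0$, the set $R$ is the single point $y^*\in Y_{w_0}$ given by $x_j=J^jB$, and $\Phi(y^*)=J^rU$. Hence $E\setminus E^\circ\subset Uy^*$. Here $D=m$, so Lemma \ref{lef} shows that $h|_{Y_{w_0}^\circ}$ is $(m-1)$-good everywhere.

Finally let $t\ne h(y^*)$. Stratify $\bar\Gamma$ with the whole graph of $h$ as open stratum. The proper map $\bar\Gamma\to T=\C^*$ is a stratified submersion except at $y^*$, which is at worst an isolated critical point in that stratum. The homotopy fibre of $h\colon Y_{w_0}\to T$ is its pullback to the universal cover of $T$. By Thom's lemma and Milnor's theory of isolated critical points, it arises from $h^{-1}(t)$ by attaching cells of dimension $m+1$. Passing to $Y_{w_0}^\circ$ removes a discrete set from this manifold of real dimension $2m+2$, which does not affect $\pi_i$ for $i\le m$. So $h|_{Y_{w_0}^\circ}$ is $m$-good at $t$.
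\end{proof}

\section{Optimality of the number of factors}\label{seclow}

We use Thomas's description of the Maslov index as a quadratic space \cite{Tho}; see also \cite{BL}. The Lagrangian $L=0\oplus\C^n$ is $U$-invariant and transverse to $JL$. A \emph{polygon} over a polyhedron is a sequence $\mathcal P=(L_1,\dots,L_k)$ of Lagrangian subbundles of the trivial bundle $\C^{2n}$, each trivial as a vector bundle, such that $L_k=L$ and cyclically consecutive members are transverse. Put
\[
\mathcal Q(\mathcal P)=\Big\{v\in\bigoplus_jL_j:\sum_jv_j=0\Big\},\qquad\beta(v,v')=\sum_{i<j}\omega(v_i,v_j').
\]
This is a stably trivial complex vector bundle of rank $n(k-2)$. The form $\beta$ is symmetric, since $\beta(v,v')-\beta(v',v)=\omega(\sum v_i,\sum v'_j)=0$.

It is also nondegenerate. Let $v$ be in the radical and put $\sigma_j=\sum_{i<j}v_i$. The functional $v'\mapsto\sum_j\omega(\sigma_j,v_j')$ on $\bigoplus L_j$ then equals $\omega(c,\sum v_j')$ for some $c\in\C^{2n}$. So $\sigma_j-c\in L_j$ for all $j$. With cyclic indices, $\sigma_{j+1}-c\in L_j\cap L_{j+1}=0$, and hence $v=0$.

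A nondegenerate complex quadratic bundle is the complexification of a Euclidean real bundle, unique up to isomorphism. Let $\sw(\mathcal P)$ be the total Stiefel--Whitney class of this real form of $\mathcal Q(\mathcal P)$.

\begin{lemm}\label{polygon}
\textup{(a)} The concatenation of two polygons satisfies $\sw(\mathcal P'\mathcal P'')=\sw(\mathcal P')\sw(\mathcal P'')$.

\textup{(b)} If the base is homotopy equivalent to a wedge of $d$-spheres with $d\ge3$, then $\sw(\mathcal P)=1$.
\end{lemm}

\begin{proof}
(a) The bundles $\mathcal Q(\mathcal P')$ and $\mathcal Q(\mathcal P'')$ are orthogonal in $\mathcal Q(\mathcal P'\mathcal P'')$, and the orthogonal complement of their sum has rank $2n$. For $v\in L$, put $v$ in the last place of $\mathcal P'$, $-v$ in the last place of $\mathcal P''$, and zero elsewhere. By the formula for $\beta$, these vectors form an isotropic copy of $L$ in that complement. Taking real parts maps it isomorphically onto the real form of the complement, which is therefore trivial.

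(b) It suffices to treat $S^d$. If $d$ is not a power of $2$, Wu's formula expresses the class of degree $d$ through lower ones, so it vanishes. Otherwise $4$ divides $d$, and complexification is injective on $\widetilde{KO}(S^d)=\mathbb Z$. The real form is then stably trivial.
\end{proof}

For $p\in\C$ let $S_p=\mathrm{diag}(p,1,\dots,1)$, and put
\[
W(p,q)=M^-(I,S_p)J\,M^-(I,S_q)J\,M^-(I,S_p)J .
\]
If $pq=1$, multiplying out gives $W(p,q)=-\mathrm{diag}(S_p^{-1},S_p)$. In that case the three partial products send $L$ to $\{(v,S_pv)\}$, $JL$ and $L$.

\begin{lemm}\label{class}
Let $A\subset P$ be polyhedra such that every polygon over $P$ has $\sw=1$. Let $p_i,q_i$, $1\le i\le k$, be continuous functions on $P$ with $p_iq_i=1$ on $A$. Let $\alpha_i\in H^1(A;\mathbb F_2)$ be the pullback under $p_i$ of the generator of $H^1(\C^*;\mathbb F_2)$. Put $f=\prod_iW(p_i,q_i)$. If $r\ge2$, then any continuous lift of $\bar f$ along $\Phi$ gives a polygon $\mathcal P=(g_1L,\dots,g_rL)$ over $A$ with
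\[
\sw(\mathcal P)=\prod_{i=1}^k(1+\alpha_i).
\]
\end{lemm}

\begin{proof}
The map $f$ is a product of $3k$ factors of the form $uJ$. Its partial products give Lagrangians $L'_0=L,\dots,L'_{3k}=fL=g_rL$. So
\[
(g_1L,\dots,g_rL,L'_{3k-1},\dots,L'_0)
\]
is a polygon over $P$, and its class is $1$. Over $A$ it is the concatenation of $\mathcal P$ with $k$ triangles. Up to the action of $G$, these are $(JL,\{(v,S_{p_i}v)\},L)$. The form of such a triangle has matrix $-S_{p_i}$, so its class is $1+\alpha_i$. Now apply Lemma \ref{polygon}(a) and $\alpha_i^2=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proplow}]
Triangulate the torus $A=(S^1)^d$, and let $P$ be the union of $A$ and the cone over its $(d-1)$-skeleton. Then $P$ has dimension $d$ and is homotopy equivalent to a wedge of $d$-spheres. Realize $P$ as a subcomplex of a standard simplex $\Delta\subset\mathbb R^N\subset\C^N$. Let $A_\C\subset P_\C$ be the unions of the complex affine spans of the simplices of $A$ and of $P$. Then $A_\C\cap\Delta=A$.

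Approximate the $d$ coordinate functions $A\to S^1$ by polynomials $p_1,\dots,p_d$. Choose a convex open neighbourhood $V\subset\C^N$ of $\Delta$ so small that no $p_i$ vanishes on $A_\C\cap V$. By Cartan's extension theorem, $1/p_i$ extends from $A_\C\cap V$ to a holomorphic function $q_i$ on $V$.

Now $X=P_\C\cap V$ is a reduced Stein space of dimension $d$ containing $P$. The map $f=\prod_{i=1}^dW(p_i,q_i)$ is holomorphic on $X$. It is null-homotopic because it factors through $\C^{2d}$. If $\bar f$ lifts along $\Phi$, then Lemmas \ref{polygon}(b) and \ref{class} show that $\sw(\mathcal P)$ has the nonzero component $\alpha_1\cdots\alpha_d$ in degree $d$. So the rank $n(r-2)=n(K-3)$ is at least $d$.

Next let $n=1$, let $d\ge4$ be even, and let $r=d+2$. Multiply $f$ by one more factor $W(q_1\cdots q_d,\,p_1\cdots p_d)$, so that $f=-I$ on $A$. For a lift of the new map, the component of degree $d$ of
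\[
\sw(\mathcal P)=\Big(1+\sum_{i=1}^d\alpha_i\Big)\prod_{i=1}^d(1+\alpha_i)
\]
is $(d+1)\alpha_1\cdots\alpha_d\ne0$.

On the other hand, $\mathcal P$ is pulled back from the fibre $\Phi^{-1}(-U)$. By \eqref{product}, this is the product of $\C$ with a fibre of $h\colon Y_1\to T$. The variety $Y_1$ is closed in $E$, hence affine, and it is irreducible of dimension $d$. The map $h$ is not constant, since its critical set lies in the finite set $R$ of Section \ref{secconn}. So the fibre of $h$ is affine of dimension at most $d-1$, and it has no cohomology in degree $d$ \cite{Ham}. This contradiction shows that $d+3$ factors do not suffice.
\end{proof}

\begin{proof}[Proof of Proposition \ref{affine}]
Apply Lemma \ref{class} to $P=\C^d$ and the compact torus $A=\{|z_i|=1,\ z_1\cdots z_d=1\}$, with $p_i=z_i$ and $q_i=\prod_{j\ne i}z_j$ for $i<d$. Since $\alpha_1\cdots\alpha_{d-1}\ne0$, a lift of $\bar f$ requires $n(K-3)\ge d-1$. For smaller $K$, the polynomial map $fJ^{1-K}$ is therefore not a product of $K$ factors.
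\end{proof}

\end{document}
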